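# Control Improvisation without Cost Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labelled quantitative control improvisation (LQCI) asks for a random generator of words that obeys a hard constraint, a bound on expected cost, and diversity requirements on the words and their labels. For specifications given by Boolean formulas, the algorithm of Gittis, Vin and Fremont may violate both the cost bound and the bounds on word probabilities by small factors. It also requires positive costs and polynomially many labels. We show that the error in cost is unnecessary. With the same NP oracle and the same tolerance on word probabilities, the cost bound can be met exactly, for costs of either sign. Our method also answers two questions left open in that work: it handles exponentially many labels, for which we determine when an NP oracle suffices, and it solves maximum-entropy LQCI for Boolean formulas. For automata with binary weights, where only a pseudopolynomial scheme was known, it gives a polynomial-time scheme with the same tolerance, even if the hard constraint is an arbitrary context-free grammar. The remaining tolerances cannot be removed unless the polynomial hierarchy collapses.

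## 1 Introduction

A system synthesized from a specification is often required to behave randomly. A patrolling robot should not be predictable, and a test generator should not keep producing the same inputs. *Control improvisation* [4, 5] treats this as a synthesis problem: build a sampler whose outputs satisfy a hard constraint and whose distribution satisfies soft and randomness constraints. Gittis, Vin and Fremont [6] introduced the *labelled quantitative* version, LQCI, in which the soft constraint bounds an expected cost and diversity is also required of a label attached to each output. They characterized feasibility by a greedy construction and gave exact algorithms for deterministic finite automata (DFAs).

Their most general algorithm [6, Thm. 5] applies to Boolean formulas and is, to our knowledge, the best available. Using an NP oracle and time polynomial in $1/\zeta$ and $1/\gamma$, it produces a sampler whose expected cost may exceed the bound by a factor $1+\zeta$ and whose word probabilities may be off by a factor $1+\gamma$.

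This result has two limitations. First, it can overspend. Tightening the bound beforehand makes it reject feasible instances, and taking $\zeta$ below the resolution of binary costs takes exponential time. Second, it processes the labels one at a time and does not optimize entropy. Both extensions are posed as future work in [6, Sec. 8].

We address these limitations by grouping words according to their *rank* in the order of cost, where [6] groups them by the magnitude of the cost. We then round each cost *up* to the largest cost allowed in its group. Our key observation is that the increase can be recovered in full by perturbing probabilities by a factor $1+\gamma$. The rounded instance has few costs, all known exactly, so errors in counting affect only the probabilities.

Rounding at geometrically spaced ranks is a known technique. It underlies approximate counting of knapsack solutions [8, 13], paths [11] and join results [1], as well as relative-error quantile sketches [3]. Our contribution is to convert an error in rank into an error in randomness, with no error in cost, while controlling lower bounds on probabilities and entropy as well. We also reuse the greedy constructions of [6] and the reduction from sampling to counting of [9].

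The paper contributes:

- A rounding theorem that preserves expected cost (Sec. 3);
- A generic scheme with no cost error, which runs in polynomial time for grammars and automata with binary weights (Sec. 4);
- Our main result, a strengthening of [6, Thm. 5] to $\zeta=0$ and signed costs, with an extension to exponentially many labels (Sec. 5);
- A maximum-entropy algorithm covering the same specifications when labels are listed explicitly (Sec. 6);
- Lower bounds on the tolerances and oracles (Sec. 7).

Section 8 lists open problems. Complete proofs are in the Appendix.

## 2 Overview and Problem Definition

### 2.1 Motivating Example

Consider a variant of the delivery robot of [6]. Let the cost of a route be its net energy use, so that driving has positive cost and charging has negative cost. The robot is sustainable if the expected cost is at most $0$. A multiplicative cost tolerance is of no use here. Shifting the costs to make them positive turns it into an additive error proportional to the shift, and the robot may then lose energy on average.

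Suppose also that an observer should be unable to predict the *order* in which twenty deliveries are made. The natural label is that order, and there are $20!$ labels. We would like to meet the energy bound exactly without listing them. In exchange, we accept that a probability capped at $10^{-5}$ may reach $1.01\cdot10^{-5}$.

### 2.2 Problem Definition

**Definition 1 ([6]).** An *LQCI instance* $\mathcal C$ over an alphabet $\Sigma$ has a hard specification $\mathcal H$, length bounds $m\le n$, a cost function $K$, a label function $L$ with values in a finite set $\Omega$, a cost bound $c$, and rational probability bounds $\lambda\le\rho$ and $\alpha_i\le\beta_i$ for $i\in\Omega$. Let $I$ be the set of words that satisfy $\mathcal H$ and the length bounds, and let $I_i$ be those with label $i$. A distribution $D$ is *improvising* if:

1. **Hard constraint:** $D(I)=1$.
2. **Cost constraint:** $E_D[K]\le c$.
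3. **Randomness over labels:** $\lambda\le D(I_i)\le\rho$ for all $i$.
4. **Randomness over words:** $\alpha_i\le D(w\mid I_i)\le\beta_i$ whenever $D(I_i)>0$ and $w\in I_i$.

The instance is *feasible* if it has an improvising distribution.

Lengths are given in unary and other numbers in binary. Costs are integers in $[-B,B]$, where $\log B$ is polynomial in $|\mathcal C|$, and $c$ is any rational. Labels are *explicit* if they are listed. They are *succinct* if $|\Omega|$ is given in binary and a circuit computes $\alpha_i,\beta_i$ from $i$. Labels are explicit unless we say otherwise. We pad all words to a common length $n\ge1$ with blanks. An estimate $\hat x$ is *within a factor $a$* of $x$ if $x/a\le\hat x\le ax$.

Condition (4) says nothing about labels of probability zero, whereas [6, Thm. 1] imposes size conditions on those labels too. The difference matters only if $\lambda=0$. To follow that reading, our schemes can reject whenever some label class is unusable ($v_i=\infty$ below). Only Thm. 5(b) and the case $\lambda=0$ of Thm. 7(c) depend on our reading.

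**Definition 2.** A distribution is *$\gamma$-improvising* if it satisfies (1)–(3), and satisfies (4) with the bounds $\alpha_i/(1+\gamma)$ and $(1+\gamma)\beta_i$. A *cost-exact scheme* takes $\mathcal C$, $\gamma\in(0,1]$ and $\delta\in(0,1)$, and runs in time $\mathrm{poly}(|\mathcal C|,1/\gamma,\log(1/\delta))$. With probability at least $1-\delta$, one of the following holds:

- It returns $\bot$, and $\mathcal C$ is infeasible.
- It returns a sampler for a $\gamma$-improvising distribution, with expected runtime bounded by the same polynomial.

A scheme with an oracle may pass it on to its sampler.

## 3 The Rank Rounding Construction

We first consider one nonempty label class $S$ with $N$ words, and ignore efficiency. Let $F(t)$ be the number of words of cost at most $t$, and define the *odds*
$$\Phi(t)=\frac{F(t)}{N-F(t)}\in[0,\infty].$$
We cut $S$ into buckets across which the odds change little. This keeps buckets small among the cheapest words, where upper bounds on probabilities matter. It also keeps them small among the most expensive words, where lower bounds matter.

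***Toy Example.*** Take the first label class of the example in [6, Sec. 3]. Its four words cost $1,2,4,7$, and its greedy distribution $(0.5,0.3,0.1,0.1)$ has expected cost $2.2$. Merge the two middle words, so that the costs round up to $1,4,4,7$. The same distribution now costs $2.8$.

To recover the loss, place the words on the four quarters of $(0,1]$ and apply the map $x\mapsto x/(3-2x)$, which divides odds by $3$. It moves mass toward cheaper words and distorts lengths by at most a factor $3$. After averaging over the merged words, we obtain $(0.8,0.08,0.08,0.04)$. This distribution costs $1.72$ even with the rounded costs.

***The Construction.*** For $a\ge1$, an *$a$-ladder* is a sequence of integers $\theta_1<\dots<\theta_b$ with $\theta_1=\min_S K$, $\theta_b=\max_S K$, and
$$\Phi(\theta_{k+1}-1)\le a\,\Phi(\theta_k)\qquad(1\le k<b).$$
Put $\theta_0=\theta_1-1$. The *buckets* are $S_k=\{w\in S:\theta_{k-1}<K(w)\le\theta_k\}$. The *rounded cost* $K^{\uparrow}$ equals $\theta_k$ on $S_k$, so $K\le K^\uparrow$. We write $H$ for entropy in bits.

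**Theorem 1.** Given an $a$-ladder and a distribution $P$ on $S$, there is a distribution $P'$ on $S$, constant on each bucket, such that:

1. $E_{P'}[K^\uparrow]\le E_P[K]$;
2. $(\min P)/a\le P'(w)\le a\max P$ for all $w\in S$;
3. $H(P')\ge H(P)-\lg a$.

Finite positive odds lie between $1/N$ and $N$. A $(1+\epsilon)$-ladder therefore needs only $O(1+\epsilon^{-1}\log N)$ steps, however large the costs are.

## 4 Cost-Exact LQCI for Automata and Grammars

The generic scheme of [6, Thm. 2] needs a list of all possible costs, together with exact counting and sampling for each. Ours needs a single approximate operation.

**Definition 3 (Sufficient Operation).** For a label $i$, a string $u$ and an integer $t\in[-B-1,B]$, the *lower threshold set* consists of the words of $I_i$ that have prefix $u$ and cost at most $t$. The *upper threshold set* is defined likewise with cost greater than $t$. A *threshold counter* estimates the size of a given threshold set within a factor $1+\eta$, with probability at least $1-\delta$, in time $\mathrm{poly}(|\mathcal C|,1/\eta,\log(1/\delta))$.

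Algorithm 1 processes one label class. Here $\hat\Phi$ denotes the ratio of the estimates of $F(t)$ and $N-F(t)$.

**Algorithm 1.** RoundedGreedyCost$(S,\alpha,\beta,\epsilon)$

1. If $S$ is empty, return $v=\infty$. Otherwise set $\theta_1=\min_S K$.
2. While the last threshold $\theta_k$ is below $\max_S K$, use binary search to find $\theta_{k+1}>\theta_k$ with $\hat\Phi(\theta_{k+1}-1)\le(1+\epsilon)^3\hat\Phi(\theta_k)<\hat\Phi(\theta_{k+1})$.
3. Compute an estimate $\hat N_k$ of each $|S_k|$.
4. Let $\mathit{lo}_k$ be $\alpha\hat N_k/(1+\epsilon)^5$ rounded down, and let $\mathit{hi}_k$ be $(1+\epsilon)^5\beta\hat N_k$ rounded up, to multiples of $2^{-s}$. The precision $s$ is fixed in Lemma 3.
5. Minimize $v=\sum_k x_k\theta_k$ subject to $\sum_kx_k=1$ and $\mathit{lo}_k\le x_k\le \mathit{hi}_k$. Return $v$ and $x$, or $v=\infty$ if there is no solution.

The value $v$ plays two roles. Since costs were rounded up, it is an upper bound on the cost of sampling the buckets according to $x$. By Thm. 1, it is also a lower bound on the cost of every distribution that respects $\alpha$ and $\beta$. Choosing labels greedily according to these values gives the following.

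**Theorem 2.** Every class of LQCI instances with a threshold counter has a cost-exact scheme. If the counter is deterministic and always accurate, the scheme is deterministic and never fails.

We apply this first to costs given by a *weighted DFA*, which adds up integer weights of the states visited. When $\mathcal H$ is a DFA, [6, Thm. 4] gives an exact scheme that is pseudopolynomial in the weights. For that case, threshold counters are essentially known [8, 11]. To allow nondeterminism and ambiguity, we extend the approximation scheme of Meel and de Colnet [10] for context-free grammars (CFGs).

**Lemma 1.** Let $G$ be a CFG in Chomsky normal form whose terminal rules carry binary integer weights. Given $\ell\ge1$ in unary and $t$ in binary, consider the number of words of length $\ell$ that have a derivation of total weight at most $t$. This number has a fully polynomial randomized approximation scheme. If $G$ is unambiguous, it has a deterministic one.

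*Proof (Sketch).* We round the weight at each nonterminal and span to polynomially many values, which leaves an unweighted grammar. A direct induction could multiply the error at each ambiguous choice. We instead introduce the roundings one at a time and show that each loses only a small fraction of the words still counted. ∎

**Theorem 3.** Let $\mathcal H$ be a CFG or a nondeterministic finite automaton, let $L$ be given by the final state of a DFA, and let $K$ be given by a weighted DFA with binary weights of either sign. These instances have a cost-exact scheme that uses no oracle. The scheme is deterministic if $\mathcal H$ is a DFA or an unambiguous CFG.

Unlike the pseudopolynomial scheme, this one has the tolerance $\gamma$. Section 7 shows that polynomial time requires a tolerance.

## 5 Cost-Exact LQCI for Symbolic Specifications

In a *Boolean instance* [6, Sec. 5], words are bitvectors $x$. CNF formulas with existentially quantified auxiliary variables express the relations "$x$ satisfies $\mathcal H$", "$x$ has label $y$" and "$x$ has cost $y$". We allow the cost to be signed. Threshold sets are then defined by NP predicates, so approximate model counting provides a threshold counter. This gives our main result.

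**Theorem 4.** There is an algorithm that takes a Boolean instance $\mathcal C$ with explicit labels, runs in time $\mathrm{poly}(|\mathcal C|,1/\gamma,\log(1/\delta))$ with an NP oracle, and returns $\bot$ or a sampler. With probability at least $1-\delta$, the answer $\bot$ is given only if $\mathcal C$ is infeasible, and a returned sampler has polynomial expected runtime with the oracle and a distribution $\widetilde D$ satisfying:

1. $\widetilde D(I)=1$;
2. $E_{\widetilde D}[K]\le c$;
3. $\lambda\le\widetilde D(I_i)\le\rho$ for all $i$;
4. $\alpha_i/(1+\gamma)\le\widetilde D(w\mid I_i)\le(1+\gamma)\beta_i$ whenever $\widetilde D(I_i)>0$ and $w\in I_i$.

With succinct labels, we can no longer run Algorithm 1 on every class. However, once the counter's random bits are fixed, its value $v_i$ is a deterministic function of the label $i$. We can then regard the labels as words with costs $v_i$ and run Algorithm 1 on them. For succinct labels, we extend Def. 2 by also relaxing (3) to
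$$\lambda/(1+\gamma)\le D(I_i)\le(1+\gamma)\rho .$$
The hard and cost constraints remain exact.

**Theorem 5.**

(a) Boolean instances with succinct labels have a cost-exact scheme with a $\Sigma_2^p$ oracle.

(b) If $\lambda=0$ and all $\alpha_i=0$, an NP oracle suffices.

*Proof (Sketch).* In (a), $v_i$ is computable with an NP oracle, so counting labels takes one more level of the hierarchy. In (b), a label is cheap when it has many cheap words. This has short certificates by the set lower bound protocol of [7], and only cheap labels need to be counted. ∎

## 6 Maximum-Entropy LQCI

Entropy maximization was brought into control improvisation in [16]; for its general connection with counting, see [12]. A *maximum-entropy* (MELQCI) instance has all $\alpha_i=0$ and $\beta_i=1$. The task is to decide feasibility and, if the instance is feasible, to build a *$\tau$-improviser*: a sampler for an improvising distribution whose entropy is within $\tau$ of the maximum [6, Sec. 6].

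The algorithm of [6, Thm. 6] needs exact counts of all cost classes. Part (3) of Thm. 1 removes this need, and allows arbitrary word bounds.

**Theorem 6.** Given also $\tau\in(0,1]$, the scheme of Thm. 2 can guarantee $H(\widetilde D)\ge H(D)-\tau$ for every improvising distribution $D$, in time also polynomial in $1/\tau$. In particular, MELQCI can be solved with probability at least $1-\delta$ in polynomial time for the specifications of Thm. 3, and with an NP oracle for those of Thm. 4.

For MELQCI, condition (4) is trivial, so the resulting sampler satisfies *every* constraint exactly. Our dependence on $\tau$ is polynomial, whereas that of [6, Thm. 6] is logarithmic.

## 7 Lower Bounds

It remains to ask whether the other tolerances, or the stronger oracle, could also be removed.

**Theorem 7.** Let $A$ be any oracle.

(a) Suppose a cost-exact scheme with oracle $A$ has runtime polynomial in $\log(1/\gamma)$ instead of $1/\gamma$. If it handles single-label Boolean instances, or single-label instances with a DFA for $\mathcal H$ and a weighted DFA for $K$, then $\mathsf P^{\#\mathsf P}\subseteq\mathsf{BPP}^A$.

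(b) The same conclusion holds if a cost-exact scheme with oracle $A$ for Boolean instances with succinct labels keeps condition (3) exact.

(c) Suppose Boolean instances with succinct labels have a cost-exact scheme with oracle $A$, either when all $\alpha_i=0$ or when $\lambda=0$. Then $\Sigma_2^p\subseteq\mathsf{BPP}^A$.

Part (a) covers in particular schemes with no tolerance at all. If $A$ lies in the polynomial hierarchy, the conclusion of (a) and (b) collapses the hierarchy by Toda's theorem [15]. So does the conclusion of (c) when $A\in\mathsf{NP}$. Thus neither hypothesis of Thm. 5(b) can be dropped unless the hierarchy collapses.

## 8 Conclusion

We have shown that approximate counting is enough to meet an expected-cost bound exactly. One rounding theorem removes the cost tolerance for Boolean formulas, gives polynomial-time schemes for binary weights, and extends to exponentially many labels and to maximum entropy.

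Our results are theoretical. We have not implemented the schemes, and our counting tolerance is much tighter than those used in the experiments of [6]. We also leave open the combination of maximum entropy with succinct labels, and the extension to reactive systems.

## Appendix A: Proofs

We use three published results. In each, the runtime is polynomial in the input size, $1/\eta$ and $\log(1/\delta)$, and the guarantee holds with probability at least $1-\delta$.

- **(F1)** [9, 14] The size of a set of fixed-length strings defined by an NP predicate can be estimated within a factor $1+\eta$ using an NP oracle. This statement relativizes.
- **(F2)** [7] For such a set and a rational $M>0$, there is an NP test, taking a random string as additional input, that accepts if the size is at least $M$ and rejects if it is below $M/(1+\eta)$. This is the set lower bound protocol, amplified in the standard way by Cartesian powers and repetition.
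- **(F3)** [10, Thm. 1] The number of words of a given unary length generated by a CFG can be estimated within a factor $1+\eta$.

**Fixing the random bits.** There are only $2^{\mathrm{poly}(|\mathcal C|)}$ threshold sets, even with succinct labels. As in [2], we divide $\delta$ by their number and use one random string for all queries. With probability at least $1-\delta$, the counter becomes a deterministic polynomial-time procedure that is accurate on *every* threshold set. In particular, it returns $0$ exactly on the empty ones. We store this string in the sampler and assume accuracy from now on. All constructions are clocked, so their time bounds hold even if accuracy fails.

### Proof of Theorem 1

Sort the words as $w_1,\dots,w_N$ by nondecreasing cost, and assign to $w_j$ the interval $((j-1)/N,\,j/N]$. The words of cost at most $t$ then occupy $(0,F(t)/N]$. Define
$$\psi(x)=\frac{x}{x+a(1-x)} .$$
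This is an increasing bijection of $[0,1]$ that divides the odds $x/(1-x)$ by $a$. Its derivative $a/(x+a(1-x))^2$ lies in $[1/a,a]$.

Draw a word $W$ from $P$, and a point $X$ uniformly from its interval. Put $Y=\psi(X)$, and let $W'$ be the word whose interval contains $Y$. Let $P'$ be the distribution of $W'$, averaged over each bucket.

(1) Let $t=K(W)$, and let $k$ be the largest index with $\theta_k\le t$. We claim that $K^\uparrow(W')\le\theta_k$. This is clear if $k=b$. Otherwise $t\le\theta_{k+1}-1$, and $X\le F(t)/N$ gives
$$\frac{Y}{1-Y}=\frac1a\cdot\frac{X}{1-X}\le\frac{\Phi(\theta_{k+1}-1)}{a}\le\Phi(\theta_k).$$
Hence $Y\le F(\theta_k)/N$, so $K(W')\le\theta_k$, and the claim follows. Thus $K^\uparrow(W')\le K(W)$ always. Averaging within buckets does not change the expectation of $K^\uparrow$.

(2) The density of $X$ lies in $[N\min P,\,N\max P]$. So that of $Y$ lies in $[(N\min P)/a,\,aN\max P]$. Integrate over intervals of length $1/N$. Averaging preserves the resulting bounds.

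(3) Let $h$ denote differential entropy. We have $h(X)=H(P)-\lg N$ and
$$h(Y)=h(X)+E[\lg\psi'(X)]\ge h(X)-\lg a.$$
By Jensen's inequality, averaging the density of $Y$ over the region occupied by each bucket does not decrease its differential entropy. The averaged density has differential entropy $H(P')-\lg N$. ∎

### Proof of Theorem 2

The next two lemmas analyze Algorithm 1. Throughout, $0<\epsilon\le1/16$, and the counter is accurate within a factor $1+\eta$, where $\eta=\epsilon^2/(16n)$. Note that
$$(1+\eta)^{4n}\le e^{\epsilon^2/4}\le1+\epsilon .$$
"Polynomial" means polynomial in $1/\epsilon$, the instance size, and the runtime of the counter.

**Lemma 2.** For nonempty $S$, lines 1–3 can be run in polynomial time and produce:

- a $(1+\epsilon)^4$-ladder;
- estimates $\hat N_k$ within a factor $1+\epsilon$ of $|S_k|$;
- samplers $Q_k$, supported on $S_k$ and running in expected polynomial time, with each $Q_k(w)$ within a factor $1+\epsilon$ of $1/|S_k|$.

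*Proof.* *The ladder.* Emptiness tests and binary search give $\min_SK$ and $\max_SK$. For line 2, call $t$ *low* if $\hat\Phi(t)\le(1+\epsilon)^3\hat\Phi(\theta_k)$. Then $\theta_k$ is low, and $\max_SK$ is not, because its estimated odds are infinite. Bisection that maintains a low left endpoint and a non-low right endpoint ends at two adjacent integers. Take the right one as $\theta_{k+1}$. This does not require $\hat\Phi$ to be monotone.

Since $\hat\Phi$ is within a factor $(1+\eta)^2$ of $\Phi$, and $(1+\eta)^4\le1+\epsilon$, we get
$$\Phi(\theta_{k+1}-1)\le(1+\epsilon)^4\,\Phi(\theta_k),\qquad \Phi(\theta_{k+1})>(1+\epsilon)^2\,\Phi(\theta_k).$$
The first inequality is the ladder condition. The second gives $b=O(1+\epsilon^{-1}\log N)$.

*The sizes.* We find a threshold set $E\supseteq S_k$ such that $E\setminus S_k$ is also a threshold set and $|S_k|\ge(\epsilon/4)|E|$. For $k=1$, take $E=S_1$. For $k\ge2$, consider $E^-=\{K\le\theta_k\}$ and $E^+=\{K>\theta_{k-1}\}$. Removing $S_k$ from either leaves a threshold set, and
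$$\frac{|E^-|}{|E^-\setminus S_k|}\cdot\frac{|E^+|}{|E^+\setminus S_k|}=\frac{\Phi(\theta_k)}{\Phi(\theta_{k-1})}>(1+\epsilon)^2 .$$
One of the two factors exceeds $1+\epsilon$, so $|S_k|\ge(\epsilon/2)\min(|E^-|,|E^+|)$. Let $E$ be the set with the smaller estimate. This loses at most a further factor $(1+\eta)^2\le2$.

Define $\hat N_k$ as the estimate of $|E|$ minus that of $|E\setminus S_k|$. Its error is at most
$$2\eta|E|\le(8\eta/\epsilon)|S_k|\le(\epsilon/2)|S_k|,$$
which gives the required factor.

*The samplers.* As in [9], generate a word of $E$ one symbol at a time. Choose each symbol with probability proportional to the estimated number of words of $E$ that have the extended prefix. Only words of $E$ can result, and each has probability within a factor $(1+\eta)^{2n}$ of $1/|E|$.

Repeat until the word lies in $S_k$. This can be tested with threshold sets whose prefix is the whole word. Each trial succeeds with probability at least $\epsilon/8$. The probability of each output is within a factor $(1+\eta)^{4n}\le1+\epsilon$ of $1/|S_k|$. ∎

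Let $\mathrm{opt}(S,\alpha,\beta)$ be the least expected cost of a distribution on $S$ with all probabilities in $[\alpha,\beta]$, or $\infty$ if there is none.

**Lemma 3.** Suppose each of $\alpha,\beta$ is either $0$ or at least $2^{-r}$, and let $s=r+2+\lceil\lg(1/\epsilon)\rceil$. Algorithm 1 returns $v\in2^{-s}\mathbb Z\cup\{\infty\}$ with $v\le\mathrm{opt}(S,\alpha,\beta)$. If $v<\infty$, then the mixture $\sum_kx_kQ_k$ has expected cost at most $v$, and gives every word of $S$ a probability in $[\alpha/(1+\epsilon)^8,\,(1+\epsilon)^8\beta]$.

*Proof.* Every nonzero number rounded in line 4 is at least $2^{-r-1}$, so rounding changes it by at most a factor $1+\epsilon$. Line 5 is solved greedily, as in [6]: start from $x_k=\mathit{lo}_k$, and raise the coordinates toward $\mathit{hi}_k$ in order of cost until they sum to $1$. All $x_k$, and hence $v$, are multiples of $2^{-s}$.

Let $P$ have all its probabilities in $[\alpha,\beta]$, and take $P'$ from Thm. 1 with $a=(1+\epsilon)^4$. Then
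$$\mathit{lo}_k\le\frac{\alpha|S_k|}{(1+\epsilon)^4}\le P'(S_k)\le(1+\epsilon)^4\beta|S_k|\le\mathit{hi}_k .$$
So the numbers $P'(S_k)$ are feasible in line 5, and $v\le E_{P'}[K^\uparrow]\le E_P[K]$.

Conversely, every output of $Q_k$ costs at most $\theta_k$, so the mixture costs at most $v$. A word $w\in S_k$ has probability
$$x_kQ_k(w)\le(1+\epsilon)^6\beta\hat N_k\cdot\frac{1+\epsilon}{|S_k|}\le(1+\epsilon)^8\beta .$$
The lower bound is symmetric. ∎

To prove the theorem, take $\epsilon=\gamma/16$, so that $(1+\epsilon)^8\le e^{\gamma/2}\le1+\gamma$. Run Algorithm 1 on each $(I_i,\alpha_i,\beta_i)$ to obtain $v_i$. Greedily minimize $\sum_iq_iv_i$ over distributions $q$ on $\Omega$ such that $\lambda\le q_i\le\rho$, and $q_i=0$ whenever $v_i=\infty$. Return $\bot$ if there is no such $q$ or if the minimum exceeds $c$.

If $D$ is improvising, then $v_i\le E_D[K\mid I_i]$ whenever $D(I_i)>0$. The label distribution of $D$ is therefore an admissible $q$ of value at most $c$, and we do not return $\bot$.

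If we do not return $\bot$, the sampler draws $i$ from $q$ and then a word from the mixture for $I_i$. Conditions (1) and (3) hold by construction. Lemma 3 gives the relaxed condition (4), and bounds the expected cost by $\sum_iq_iv_i\le c$. The construction uses no randomness apart from that of the counter. ∎

### Proof of Lemma 1

We may assume that $G$ has no useless nonterminals. A *node* is a triple $X=(A,i,j)$, where $A$ is a nonterminal and $0\le i<j\le\ell$. It stands for $A$ deriving positions $i+1,\dots,j$. The rules of $G$ induce rules between nodes, and a derivation tree uses each node at most once. List the nodes as $X_1,\dots,X_M$ by nondecreasing $j-i$. For a target tolerance $\eta\le1$, put $\xi=\eta/(6M+2)$.

*Rounding.* In this order, we choose a finite set $R_X\subset\mathbb Z$ for each node. Let $r_X(v)$ be the least element of $R_X$ that is at least $v$. A minimum over the empty set is $\infty$.

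For strings $u$ of length $j-i$, define $f_X(u)$ and $g_X(u)=r_X(f_X(u))$ as follows. If $|u|=1$, then $f_X(u)$ is the weight of the rule $A\to u$, or $\infty$ if there is no such rule. Otherwise $f_X(u)$ is the minimum of $g_Y(u')+g_Z(u'')$ over rules $X\to YZ$, where $u=u'u''$ is the corresponding split. Since rounding is monotone, $g_X(u)$ is the least value of a derivation of $u$ from $X$, when values are added from the leaves upward and rounded at every node.

Suppose the sets for the earlier nodes have been chosen. The finite values of $f_X$ lie in a known set $V_X$, consisting of rule weights or of sums of two previously chosen values. For each $v$, the set $\{f_X\le v\}$ is generated by an unweighted grammar with nonterminals $(Y,y)$, for earlier nodes $Y$ and $y\in R_Y$. Its rules are:

- $(Y,y)\to(Y',y')(Y'',y'')$, when $Y\to Y'Y''$ is a rule and $r_Y(y'+y'')=y$;
- $(Y,y)\to\sigma$, when $Y\to\sigma$ is a rule whose weight is rounded to $y$ by $r_Y$;
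- the analogous rules of $X$ for the start symbol, restricted to those whose unrounded value is at most $v$.

A derivation tree of $G$ determines its annotations, so this grammar is unambiguous if $G$ is. We can thus estimate $|\{f_X\le v\}|$ within a factor $1+\xi$ by (F3), or compute it exactly by dynamic programming in the unambiguous case.

Scan $V_X$ in increasing order. Insert a value into $R_X$ if its estimate exceeds $1+\xi$ times the estimate of the last value inserted, taken to be $0$ initially. Then $|R_X|=O(1+\xi^{-1}\ell\log|\Sigma|)$. Hence all the sets $V_X$ and all the grammars have polynomial size, and a union bound makes all estimates accurate.

If $y$ is the largest element of $R_X$ not exceeding $v$, then $\{g_X\le v\}=\{f_X\le y\}$. If there is no such $y$, then $\{f_X\le v\}$ is empty. The insertion rule therefore gives, for every $v$,
$$\{g_X\le v\}\subseteq\{f_X\le v\},\qquad|\{f_X\le v\}|\le(1+\xi)^3\,|\{g_X\le v\}| .\tag{$*$}$$

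*Accumulated error.* At *stage $p$*, evaluate derivations with rounding only at $X_1,\dots,X_p$. Let $N_p$ be the number of words of length $\ell$ that have a derivation of value at most $t$ at this stage. Then $N_0$ is the desired count. Also $N_M=|\{g_{\mathrm{root}}\le t\}|$, which we can estimate as above. We claim that
$$N_p\le N_{p-1}\le(1+\xi)^3N_p .$$

Let $X=X_p=(A,i,j)$. Fix the symbols outside positions $i+1,\dots,j$, and let $u$ range over the ways to fill these positions. Let $U$ be the set of $u$ counted through a derivation that avoids $X$. This set is the same at stages $p-1$ and $p$.

In a derivation through $X$, the descendants of $X$ are rounded at both stages, and its ancestors are rounded at neither. The total value is thus the value at $X$ plus a contribution from the rest of the tree, which depends on neither $u$ nor the stage. Let $o$ be the least possible contribution. The strings counted at the two stages are then
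$$U\cup\{f_X\le t-o\}\qquad\text{and}\qquad U\cup\{g_X\le t-o\}.$$
By $(*)$, the first set contains the second and exceeds it in size by at most $((1+\xi)^3-1)\,|\{g_X\le t-o\}|$. So it is at most $(1+\xi)^3$ times as large. Summing over the outside symbols proves the claim.

Our estimate of $N_M$ is therefore within a factor $(1+\xi)^{3M+1}\le e^{\eta/2}\le1+\eta$ of $N_0$. ∎

### Proof of Theorem 3

We build a threshold counter and apply Thm. 2. Convert $\mathcal H$ to a grammar in Chomsky normal form, treating the empty word separately. Form the product of the cost DFA, the label DFA, and a DFA checking the prefix. Intersect the grammar with this product using the standard construction, whose nonterminals are triples $(q,A,q')$. These steps take polynomial time and preserve unambiguity.

Give a terminal rule $(q,A,q')\to\sigma$ the weight of the cost-DFA state in $q'$. Every derivation of $w$ then has weight $K(w)$ minus the weight of the initial state. Apply Lemma 1 for each permitted length and each final product state with the correct label and prefix, and add the estimates. This counts a lower threshold set. For upper sets, negate the weights and use the fact that $K(w)>t$ if and only if $-K(w)\le-t-1$. ∎

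### Proof of Theorem 4

To verify that $x$ is in a threshold set, guess its cost $y$ and the auxiliary variables. Check the three formulas, the length bounds, the prefix, and the comparison $y\le t$ or $y>t$. Both kinds of threshold sets are thus defined by NP predicates, and (F1) gives a threshold counter with an NP oracle. The proof of Thm. 2 uses the counter as a black box, so it applies. ∎

### Proof of Theorem 5

**Part (a).** Take $\epsilon=\gamma/16$. Fix random bits that make the counter accurate for all labels, with failure probability $\delta/2$. The bounds $\alpha_i,\beta_i$ are outputs of one circuit, so a single polynomial precision $s$ works for all $i$ in Lemma 3. The map $i\mapsto v_i$ is now computable in deterministic polynomial time with an NP oracle.

If $\lambda>0$ and some $v_i=\infty$, return $\bot$. This test is one $\Sigma_2^p$ query, and Lemma 3 shows that such an instance is infeasible.

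Otherwise regard $T=\{i:v_i<\infty\}$ as a set of binary words with integer costs $2^sv_i$, bounded in absolute value by $2^sB$. Its threshold sets have $\mathsf P^{\mathsf{NP}}$ membership tests. By (F1), they can be counted with a $\Sigma_2^p$ oracle, with total failure probability $\delta/2$. Run Algorithm 1 on $(T,\lambda,\rho)$, and write its value as $2^sV$. Return $\bot$ if $V>c$.

If $D$ is improvising, its label distribution is supported on $T$ and has probabilities in $[\lambda,\rho]$. Applying Lemma 3 at both levels gives
$$V\le\sum_{i\in T}D(I_i)\,v_i\le E_D[K]\le c .$$
So $\bot$ is returned only for infeasible instances.

If $V\le c$, the sampler draws a label $i$ from the mixture for $T$. It reruns Algorithm 1 on $I_i$ with the stored bits, and draws a word from the resulting mixture. The expected cost is at most $E[v_i]\le V\le c$. Lemma 3 gives the relaxed conditions (3) and (4). Labels outside $T$ get probability zero, but they exist only if $\lambda=0$.

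**Part (b)** needs two further lemmas.

**Lemma 4.** If $\alpha=0$, the conclusion of Lemma 3 can be obtained using only lower threshold sets.

*Proof.* Replace the odds $\Phi$ by $F$. A ladder now starts at $\min_SK$ and satisfies $F(\theta_{k+1}-1)\le aF(\theta_k)$ for $k<b$, as well as $N\le aF(\theta_b)$. Words costing more than $\theta_b$ are discarded.

In the proof of Thm. 1, use $\psi(x)=x/a$. For every $k$, including $k=b$, we have $X\le F(t)/N\le aF(\theta_k)/N$, and so $Y\le F(\theta_k)/N$. Thus $P'$ is supported on the buckets and satisfies part (1). The density of $Y$ is at most $aN\max P$, which gives the upper bound in part (2).

In Lemma 2, perform the bisection on $[\theta_k,B]$ for as long as $\hat F(B)>(1+\epsilon)^3\hat F(\theta_k)$. The same calculation gives the new ladder conditions with $a=(1+\epsilon)^4$, and also $F(\theta_{k+1})>(1+\epsilon)^2F(\theta_k)$. We may therefore always take $E=\{K\le\theta_k\}$. The estimates, samplers and membership tests then involve only lower sets. The proof of Lemma 3 is unchanged, since $\mathit{lo}_k=0$. ∎

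**Lemma 5.** For a Boolean instance and a random string of polynomial length, one can define values $v_i\in2^{-s}\mathbb Z\cup\{\infty\}$, with $s$ polynomial, such that "$v_i\le v$" is an NP predicate. With probability at least $1-\delta$, all labels satisfy
$$\mathrm{opt}(I_i,0,(1+\epsilon)^2\beta_i)\le v_i\le\mathrm{opt}(I_i,0,\beta_i).$$

*Proof.* Put $v_i=\infty$ if $\beta_i=0$. Otherwise let $F_i(t)$ count the words of $I_i$ of cost at most $t$. For $x>0$, let $\kappa_i(x)$ be the least $t$ with $F_i(t)\ge x$, or $\infty$ if there is none. The cheapest distribution with cap $\beta$ fills the words in order of cost, so
$$\mathrm{opt}(I_i,0,\beta)=\int_0^1\kappa_i(x/\beta)\,dx .$$
This also holds when the value is infinite.

Choose polynomially many multiples $0<x_1<\dots<x_J=1$ of $2^{-s}$ such that $x_{j+1}\le(1+\epsilon)x_j$, with $x_1$ at most every nonzero $\beta_i$. Apply (F2) with tolerance $\epsilon$ to the claims $F_i(t)\ge x_j/\beta_i$. By a union bound, one random string works for all $i$, all $j$ and all $t\in[-B,B]$. Let $t_{ij}$ be the least $t$ accepted, or $\infty$ if there is none. Then
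$$\kappa_i\!\left(\frac{x_j}{(1+\epsilon)\beta_i}\right)\le t_{ij}\le\kappa_i\!\left(\frac{x_j}{\beta_i}\right).$$

Define
$$v_i=x_1t_{i1}+\sum_{j<J}(x_{j+1}-x_j)\,t_{ij}.$$
For $x\in(x_j,x_{j+1}]$, monotonicity of $\kappa_i$ gives
$$\kappa_i\!\left(\frac{x}{(1+\epsilon)^2\beta_i}\right)\le t_{ij}\le\kappa_i\!\left(\frac{x}{\beta_i}\right).$$
For $x\in(0,x_1]$, both outer terms and $t_{i1}$ equal $\kappa_i(1)$. Integrating gives the stated bounds.

To certify $v_i\le v$, guess an accepted threshold and its witness for each $j$, and check the weighted sum. This is correct because the weights are positive and $t_{ij}$ is the least accepted threshold. ∎

Now take $\epsilon=\gamma/20$, and repeat the proof of (a) with the values $v_i$ of Lemma 5. The lower threshold sets of $T$ are defined by NP predicates. So (F1) and Lemma 4 process $(T,0,\rho)$ with an NP oracle. The upper bound on $v_i$ shows, as before, that feasible instances are not rejected.

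After drawing $i$, the sampler runs Algorithm 1 on $(I_i,0,(1+\epsilon)^2\beta_i)$, using stored bits that are accurate for all labels. By Lemma 3 and the lower bound on $v_i$, the resulting mixture costs at most $v_i$. Its probabilities are at most $(1+\epsilon)^{10}\beta_i\le(1+\gamma)\beta_i$. Allow failure probability $\delta/3$ for each of the three random strings. ∎

### Proof of Theorem 6

Take $\epsilon=\min(\gamma/16,\tau/24)$, and run lines 1–4 of Algorithm 1 on every nonempty label class. Introduce a variable $y_{ik}\ge0$ for each bucket, and write $q_i=\sum_ky_{ik}$. Let $\Pi$ be the polytope defined by
$$\sum_iq_i=1,\qquad\lambda\le q_i\le\rho,\qquad \mathit{lo}_{ik}\,q_i\le y_{ik}\le\mathit{hi}_{ik}\,q_i,\qquad\sum_{i,k}y_{ik}\theta_{ik}\le c .$$
Define $J(y)=\sum_{i,k}y_{ik}\lg(\hat N_{ik}/y_{ik})$, where a term is $0$ if $y_{ik}=0$.

For $y\in\Pi$, the distribution $\widetilde D=\sum y_{ik}Q_{ik}$ is $\gamma$-improvising, by the calculation in Lemma 3. A word in bucket $(i,k)$ has probability at most $(1+\epsilon)^2y_{ik}/\hat N_{ik}$. Hence
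$$H(\widetilde D)\ge J(y)-2\lg(1+\epsilon).$$

Conversely, let $D$ be improvising. Keep its label distribution, and replace each conditional distribution $P_i$ by the distribution $P_i'$ of Thm. 1. As in Lemma 3, the resulting bucket probabilities form a point $y\in\Pi$. By the chain rule and part (3) of Thm. 1, the entropy drops by at most $4\lg(1+\epsilon)$. Since $P_i'$ is constant on buckets, the new entropy is $\sum y_{ik}\lg(|S_{ik}|/y_{ik})\le J(y)+\lg(1+\epsilon)$. Hence
$$J(y)\ge H(D)-5\lg(1+\epsilon).$$

We may thus return $\bot$ if $\Pi$ is empty. Otherwise it suffices to find $y\in\Pi$ that maximizes $J$ to within $\tau/2$, because $7\lg(1+\epsilon)<\tau/2$.

Let $b^*$ be the total number of buckets, and let $d=\lceil12b^*/\tau\rceil$. Replace each term of $J$ by the minimum of its tangent lines at $1/d,2/d,\dots,1$. At a point $y\le y_0$, the tangent at $y_0$ lies above the term by
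$$y\lg(y/y_0)+(y_0-y)\lg e\le(y_0-y)\lg e .$$
The replacement therefore changes $J$ by at most $b^*(\lg e)/d\le\tau/8$. Round the coefficients to rationals of polynomial length, with total error at most another $\tau/8$. Maximizing the resulting concave piecewise-linear function over $\Pi$ is a linear program of polynomial size. Its solution lies exactly in $\Pi$ and maximizes $J$ to within $\tau/2$.

For MELQCI, every $\gamma$-improvising distribution is improvising. So, with $\gamma=1$, the scheme decides feasibility and returns a $\tau$-improviser. ∎

### Proof of Theorem 7

**Part (a).** We reduce from the #P-hard problem of counting knapsack solutions (see, e.g., [13]). Given positive integers $a_1,\dots,a_n$ and $t$, we must count the $w\in\{0,1\}^n$ with $K(w)=\sum_ja_jw_j\le t$. The function $K$ is computed by a weighted DFA that remembers the position and the last bit, and also by a Boolean formula.

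Put $B=\sum_ja_j$, and let $\sigma_M$ be the sum of the $M$ smallest costs, for $1\le M\le2^n$. Use $I=\{0,1\}^n$ with one label, $\alpha=0$ and $\beta=1/M$. The least expected cost is then $\sigma_M/M$.

Suppose $P$ has probabilities at most $(1+\gamma)/M$. Scale it by $1/(1+\gamma)$ and restore the missing mass without exceeding the cap $1/M$, which is possible since $M\le 2^n$. This raises the cost by at most $\gamma B$. Hence $E_P[K]\ge\sigma_M/M-\gamma B$.

For an integer $z\ge0$, take $\gamma=1/(2MB)$ and $c=(z+1/4)/M$. If $\sigma_M\le z$, the instance is feasible, so the scheme must return a sampler. If $\sigma_M\ge z+1$, no $\gamma$-improvising distribution exists, so it must return $\bot$. Since $\log(1/\gamma)$ is polynomial, binary search on $z$ computes $\sigma_M$ in polynomial time with bounded error. The $M$-th smallest cost is $\sigma_M-\sigma_{M-1}$, where $\sigma_0=0$. A second binary search, on $M$, counts the words of cost at most $t$.

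**Part (b).** Use the same words and costs, but give each word its own label. Set $\lambda=0$, $\rho=1/M$, $\alpha_i=0$ and $\beta_i=1$. A scheme that keeps (3) exact again decides whether $\sigma_M\le z$, even with $\gamma=1$.

**Part (c).** We decide the $\Pi_2^p$-complete question whether $\forall y\,\exists x\,\varphi(x,y)$, where $y\in\{0,1\}^r$. In both constructions the label of a word is its $y$-component, every cost is $1$, $c=1$ and $\gamma=1/2$.

For the case $\alpha_i=0$, let $I$ consist of the pairs $(y,x)$ satisfying $\varphi$, with $\beta_i=1$ and $\lambda=\rho=2^{-r}$. If the sentence is true, the instance is feasible. If it is false, some label class is empty, and no distribution satisfies even the relaxed condition (3).

For the case $\lambda=0$, let $I$ consist of the triples $(y,x,1)$ with $\varphi(x,y)$ true, together with one extra word $(y,\mathbf 0,0)$ for every $y$. Set $\rho=1$ and $\alpha_i=\beta_i=1$. If the sentence is false, some label class is a singleton, and the point mass on its word is improvising. If it is true, every class has at least two words. These cannot all have conditional probability at least $2/3$, so the relaxed condition (4) fails.

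In either case, whether the scheme returns $\bot$ determines the truth of the sentence with bounded error. Since $\mathsf{BPP}^A$ is closed under complement, $\Sigma_2^p\subseteq\mathsf{BPP}^A$. ∎
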